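# A short proof of the rigidity of convex self-shrinkers of Hessian quotient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that entire strictly convex self-shrinking solutions of the Hessian quotient flows are quadratic. We give a proof that consists of two applications of the second derivative test and one of the strong maximum principle. It uses no growth estimate and no integration. The same argument shows that every entire convex self-shrinking potential of the Kähler–Ricci flow is quadratic.

## 1. Introduction

Let $\sigma_j(B)$ be the $j$-th elementary symmetric function of the eigenvalues of $B$, with $\sigma_0=1$. We give a new proof of the main theorem of [W1].

**Theorem 1** (Wang). *Let $0\le l<k\le n$. Every smooth strictly convex solution on $\mathbb R^n$ of*
$$
\log\frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=\frac12\,x\cdot Du-u \tag{1}
$$
*is a quadratic polynomial.*

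Throughout, $\phi=\frac12x\cdot Du-u$ is called the *phase*. A function is *proper* if it tends to $+\infty$ as $|x|\to\infty$.

### Previous results

The Monge–Ampère case $(k,l)=(n,0)$ was proved by Huang–Wang [HW] and Chau–Chen–Yuan [CCY] under an inverse quadratic lower bound on $D^2u$. Ding–Xin [DX] removed that bound. They proved that $u$ is proper by measure estimates on slices of a cylinder, and then integrated by parts using the divergence structure of the Monge–Ampère operator.

For general $k,l$, the only proof I know is Wang's ([W1], with an earlier version in [W0]). It first derives a differential inequality for the spherical means of $u$ and analyses it by two ODE comparison arguments. Through four lemmas it obtains
$$
u=O(|x|^2),\qquad |Du|=O(|x|),\qquad u^-=o(|x|^{1/2}).
$$
These estimates are then used to construct a barrier for $\phi$ at infinity.

Recently Pan–Wang [PW] gave short maximum principle proofs for related equations, such as those with operator $-\sigma_{k-1}/\sigma_k$. Their arguments require the operator to be bounded above, so they do not apply to (1).

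### What is new

We replace all four lemmas and the barrier by looking at the minimum points of two functions:
$$
v-t\,u_e\qquad\text{and}\qquad e^{-\phi/(2N)}+\varepsilon u .
$$
Here $v$ is $u$ minus its tangent plane at the origin, $u_e$ is a directional derivative, and $N=k-l$. The first function shows that $u$ is proper. The second shows that $\phi$ attains its maximum, with no prior bound on $\phi$. The proof uses only two properties of the operator, so we state the result accordingly.

**Theorem 2.** *Let $F$ be a $C^1$ function on an open set $U$ of symmetric $n\times n$ matrices. Let $u\in C^3(\mathbb R^n)$ be strictly convex, with $D^2u\in U$ and*
$$
F(D^2u)=\tfrac12\,x\cdot Du-u .
$$
*Suppose that, for some constant $N>0$, the symmetric matrix $A=(a^{ij})=DF(D^2u)$ satisfies*
$$
A>0,\qquad \operatorname{tr}(A\,D^2u)\le N\qquad\text{on }\mathbb R^n. \tag{2}
$$
*Then $u$ is a quadratic polynomial.*

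Strict convexity is meant in the sense of convex functions, so $D^2u>0$ is sufficient but not required. Theorem 2 also improves Wang's general result [W1, Theorem 1.2]. His growth hypothesis $e^{F(B)}\le C[(\operatorname{tr}B)^{k_1}+1]$ is dropped, and his bound on the norm of $DF(B)B$ is weakened to a bound on its trace.

Sections 2 and 3 contain the complete proof of Theorems 1 and 2. Section 4 gives two by-products: convexity can replace strict convexity, and the result applies to the Kähler–Ricci flow.

Several ingredients come from earlier work.

- The linear equation for $\phi$, and the final step once $\phi$ has a maximum, are from [CCY].
- The plan of proving properness first is from [DX], which also exploits the formula for $D\phi$ in (3), inside an integral.
- The use of $v$ as a supersolution near infinity is from [W1].
- Penalization by $\varepsilon u$ appears in [PW], in a setting where $\phi<0$ and $u$ is assumed proper.

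## 2. Proof of Theorem 2

We use two elementary facts about a $C^1$ convex function $w$ on $\mathbb R^n$.

**(a)** $w-w(0)\le x\cdot Dw$.

**(b)** If $w$ is not proper, there is a unit vector $e$ with $w_e\le0$ everywhere. If $w$ is moreover strictly convex, then $w_e<0$ everywhere.

Fact (a) is the tangent plane inequality. For (b), take $|y_j|\to\infty$ with $w(y_j)\le C$ and $y_j/|y_j|\to e$. Divide $Dw(x)\cdot(y_j-x)\le C-w(x)$ by $|y_j|$ and let $j\to\infty$. In the strictly convex case, $w_e(x)<w_e(x+e)\le0$.

Write $H=D^2u$ and
$$
L=a^{ij}\partial_{ij}-\tfrac12\,x\cdot D .
$$
A proper $C^2$ function $h$ has a minimum point, and there $Dh=0$ and $Lh\ge0$.

The definition of $\phi$ gives
$$
2D\phi=Hx-Du,\qquad 2\phi_{ij}=x\cdot Du_{ij}. \tag{3}
$$
Differentiating $F(D^2u)=\phi$ gives $a^{ij}Du_{ij}=D\phi$. Together with (3), this yields
$$
L\phi=0,\qquad Lu_e=-\tfrac12u_e\quad\text{for every }e\in\mathbb R^n. \tag{4}
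$$

### Step 1. The solution $u$ is proper.

Let $v=u-u(0)-Du(0)\cdot x$. Since $v$ is strictly convex and $Dv(0)=0$, it is proper by (b). By (2) and (a),
$$
Lv\le N-\tfrac12\,x\cdot Dv\le N-\tfrac12v .
$$
Suppose $u$ is not proper. By (b), $u_e<0$ everywhere for some $e$. Choose $t>0$ so large that
$$
h=v-t\,u_e
$$
exceeds $2N$ on the compact set $\{v\le2N\}$. Since $h>v$, the function $h$ is proper and exceeds $2N$ everywhere. By (4),
$$
Lh\le N-\tfrac12h<0\quad\text{on }\mathbb R^n .
$$
This is impossible at a minimum point of $h$.

### Step 2. The phase $\phi$ attains its maximum.

Let $f=e^{-\phi/(2N)}$. Since $L\phi=0$,
$$
Df=-\frac f{2N}\,D\phi,\qquad Lf=\frac f{4N^2}\,\langle AD\phi,D\phi\rangle .
$$
For $\varepsilon>0$ the function $f+\varepsilon u$ is proper, because $f>0$. Let $x$ be a minimum point, and put $s=f(x)/(2N\varepsilon)>0$. At this point $Du=sD\phi$, and
$$
0\le \frac1\varepsilon L(f+\varepsilon u)\le\frac s{2N}\langle AD\phi,D\phi\rangle+N-\frac12\,x\cdot Du . \tag{5}
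$$
By (3) we also have $Hx=(s+2)D\phi$ there.

The matrix $H^{1/2}AH^{1/2}$ is positive semidefinite with trace at most $N$, so it is at most $NI$. Hence $\langle AHx,Hx\rangle\le N\,x\cdot Hx$, that is,
$$
(s+2)\,\langle AD\phi,D\phi\rangle\le N\,x\cdot D\phi .
$$
In particular $\langle AD\phi,D\phi\rangle\le\frac N2\,x\cdot D\phi$. The first term on the right of (5) is therefore at most $\frac s4\,x\cdot D\phi=\frac14\,x\cdot Du$, and (5) gives
$$
x\cdot Du\le4N .
$$
By (a), $x$ lies in $K=\{u\le u(0)+4N\}$. This set is compact by Step 1 and does not depend on $\varepsilon$. Thus, for every $y\in\mathbb R^n$,
$$
f(y)+\varepsilon u(y)\ge\min_Kf+\varepsilon\min_Ku .
$$
Letting $\varepsilon\to0$ shows that $f$ attains its global minimum in $K$. So $\phi$ attains its global maximum.

### Step 3. Conclusion.

Since $A$ is continuous and positive definite, $L$ is locally uniformly elliptic with locally bounded coefficients. For such an operator, Hopf's strong maximum principle [GT, Theorem 3.5] says that a $C^2$ function $h$ on $\mathbb R^n$ with $Lh\ge0$ is constant if it attains its maximum. Hence $\phi$ is constant.

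By (3), $x\cdot Du_{ij}=0$. So $D^2u$ is constant along rays from the origin, and by continuity $D^2u\equiv D^2u(0)$. ∎

## 3. Proof of Theorem 1

It remains to check (2) for $F=\log(\sigma_k/\sigma_l)$ on $U=\{\sigma_k>0,\ \sigma_l>0\}$. This is standard, and we include it for completeness. Here $H=D^2u\ge0$, and $\sigma_k(H)>0$ because the left side of (1) is defined.

Differentiating $F(tH)=F(H)+(k-l)\log t$ at $t=1$ gives $\operatorname{tr}(AH)=k-l$.

For ellipticity, take an orthonormal basis in which $H=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Then $A$ is diagonal too. Fix $i$, and let $\tau_j$ be the $j$-th elementary symmetric function of the eigenvalues with $\lambda_i$ omitted, where $\tau_{-1}=\tau_n=0$. From $\sigma_j=\tau_j+\lambda_i\tau_{j-1}$ we get
$$
a^{ii}=\frac{\tau_{k-1}\tau_l-\tau_k\tau_{l-1}}{\sigma_k\sigma_l}.
$$
At least $k$ eigenvalues are positive, so $\tau_0,\dots,\tau_{k-1}>0$. If $l=0$, this already gives $a^{ii}>0$. If $l\ge1$, Newton's inequalities [HLP, §2.22] give
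$$
\tau_{j-1}\tau_{j+1}\le\tfrac j{j+1}\,\tau_j^2<\tau_j^2\qquad(1\le j\le k-1).
$$
Hence $\tau_k/\tau_{k-1}<\tau_l/\tau_{l-1}$, and again $a^{ii}>0$. Theorem 2 applies with $N=k-l$. ∎

## 4. Two by-products

**Proposition 3.** *Theorems 1 and 2 remain true with "convex" in place of "strictly convex".*

*Proof.* Strict convexity was used only in Step 1, to obtain a proper $v$ and the strict inequality $u_e<0$.

If a derivative $u_e$ is constant, then it vanishes by (4), so $u$ does not depend on the direction $e$. Rotate $e$ to the last coordinate axis and restrict $u$ to $e^\perp$. The restriction satisfies the hypotheses in dimension $n-1$, with operator $B\mapsto F(B\oplus0)$: the new coefficient matrix is a principal block of $A$, and the trace in (2) is unchanged. Repeating this, we find either that $u$ is constant, or that we may assume that no $u_e$ with $e\ne0$ is constant.

In the latter case $Du(\mathbb R^n)$ lies in no affine hyperplane, so its convex hull has an interior point $p$. The function $v=u-u(0)-p\cdot x$ is proper. Otherwise (b) would give a unit vector $e$ with $e\cdot Du\le e\cdot p$ everywhere, contradicting the choice of $p$.

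If $u$ is not proper, (b) gives a unit vector $e$ with $u_e\le0$. Then $Lu_e\ge0$ by (4), and $u_e$ is not constant. By the strong maximum principle, $u_e<0$ everywhere. The rest of the proof is unchanged. ∎

**Corollary 4.** *Every smooth convex solution on $\mathbb C^n=\mathbb R^{2n}$ of*
$$
\log\det(u_{i\bar j})=\tfrac12\,x\cdot Du-u \tag{6}
$$
*is a quadratic polynomial.*

*Proof.* Write $(u_{i\bar j})=P(D^2u)$, where $P$ is the linear map taking a real Hessian to the corresponding complex Hessian. It sends nonzero positive semidefinite matrices to nonzero positive semidefinite Hermitian matrices. By convexity and (6), $P(H)>0$. For $F=\log\det P$ we have
$$
\operatorname{tr}(AB)=\operatorname{tr}\big(P(H)^{-1}P(B)\big)\quad\text{for every real symmetric }B .
$$
Taking $B=\xi\xi^T$ with $\xi\neq0$ gives $A>0$. Taking $B=H$ gives $\operatorname{tr}(AH)=n$. Now apply Proposition 3. ∎

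Equation (6) describes self-shrinking potentials of the Kähler–Ricci flow. Rigidity is known when the metric $(u_{i\bar j})$ is complete [DLY] and when $n=1$ [W2].

Corollary 4 contains Theorems 1.3 and 1.4 of [W1], which assume in addition that the eigenvalues of $(u_{i\bar j})$ are comparable or that $u$ is toric. The strictly convex case was stated in the preprint [W0]. However, inequality (27) there bounds $AH$ by its trace, which is not justified when $A$ and $H$ do not commute. This obstacle is noted in [W1]. Step 2 avoids it because only the symmetric matrix $H^{1/2}AH^{1/2}$ occurs.

According to [PW], Wang has also proved rigidity for solutions of (6) that are $S^1$-symmetric, or convex and *proper*. I have not seen that work, and its method may overlap with Step 2. Step 1 shows that the properness assumption is unnecessary. The problem for general plurisubharmonic solutions of (6) is not addressed here.
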